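\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[Leaf-Forced Networks]{Reconstruction from Ancestral Profiles Beyond Orchard Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ancestral profile of a rooted phylogenetic network records the number of paths from each vertex to each leaf. It is known to determine a binary orchard network, up to the arrangement of stacked reticulations, within the class of binary orchard networks. We extend this to a much larger class, which we call `leaf-forced networks', and obtain uniqueness amongst all binary networks. With three leaves and $k$ reticulations, orchard networks have at most $6^{k+2}$ profiles, while leaf-forced networks have $k^{k+o(k)}$, as do binary networks in general. We describe and count the binary networks that share the profile of a leaf-forced network, and we give a reconstruction algorithm whose expected running time is linear in the size of the profile, apart from one sort. In the other direction, deciding whether a binary network is determined by its profile is coNP-complete, even if the network is stack-free, and even if it is one leaf away from being leaf-forced. Finally, we show that orchard networks with vertices of arbitrary degree are determined once paths are counted by length, and that no fixed number of moments of these lengths is enough.
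\end{abstract}

\maketitle

\section{Introduction}

When lineages hybridise or exchange genes, the history of a set $X$ of species is described by a phylogenetic network rather than by a tree~\cite{hus10}. A basic question about any kind of data on $X$ is whether it identifies the network that produced it. The data considered here is the `ancestral profile', or `$\mu$-representation', which lists the number of directed paths from each vertex to each element of $X$. It is easy to compute and to compare, and so it also supplies a tractable metric on any class of networks that it separates.

Cardona et al.~\cite{car08, car09} showed that profiles separate tree-child networks, and also semi-binary tree-sibling time-consistent networks. Erd\H{o}s, Semple, and Steel~\cite{erd19} introduced orchard networks, as did Janssen and Murakami~\cite{jan21}. The main theorem of~\cite{erd19} asserts that a binary orchard network with vertex set $V$ is the only binary network with its profile, and can be reconstructed in time $O(|X|^3|V|^3)$. Bai et al.~\cite{bai21} found that this fails in the presence of `stacks', that is, arcs joining two reticulations. For binary networks, they proved two replacements. First, uniqueness holds if the orchard network has no stacks. Second, two orchard networks with the same profile become isomorphic when their stacks are contracted.

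Both results of~\cite{bai21} were stated for reticulations of any in-degree, but the first is false in that generality (see~\cite{mur21, rei24}). Later work has mainly enriched the data. Counting the paths to reticulations separates all binary orchard networks~\cite{car24}, and a variant of this applies to semidirected orchard networks~\cite{rib26}. Recording in-degrees separates semi-binary stack-free orchard networks, but in-degrees and out-degrees together do not suffice when all degrees are unrestricted~\cite{rei24}.

In this paper, we return to the unenriched profile and enlarge the class of networks. Informally, colour the leaves black, and let a black vertex with just one uncoloured parent turn that parent black. A network is `leaf-forced' if, once its reticulations have been contracted, this process colours every vertex. Orchard networks are leaf-forced, but they are a very small part of the class. Our main result says that the profile of a binary leaf-forced network determines everything except the arrangement of its stacks, and does so amongst all binary networks. It also gives a reconstruction algorithm with expected running time $O(|X||V|+|V|\log |V|)$, where the profile itself has $|X||V|$ entries.

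Ideally, one would characterise all networks determined by their profile, and dispense with restrictions on degrees. We show that no characterisation can be tested in polynomial time unless ${\rm P}={\rm NP}$, and that the hardness begins one leaf outside our class. As for degrees, the second result of~\cite{bai21} also turns out to fail for reticulations of in-degree three. However, counting paths by length recovers every orchard network, with stacks and with vertices of any degree.

The colouring rule is a directed form of `zero forcing'~\cite{aim08}, which is used in control theory to certify controllability~\cite{tre15} and to identify edge weights in a known graph~\cite{waa18}. We are not aware of an earlier use of it for ancestral profiles. Our Lemma~\ref{functional} extends the subtraction of ancestral tuples in~\cite{erd19}, and the argument for path lengths is an instance of Kalman's observability criterion~\cite{kal63}.

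Section~\ref{mainsec} gives the definitions and states the results. Section~\ref{prelimsec} contains some lemmas on profiles in general, and Section~\ref{forcesec} compares leaf-forced networks with orchard networks. The main theorem is proved in Section~\ref{proofsec}. Sections~\ref{hardsec} and~\ref{degreesec} deal with hardness and with high degrees, respectively, and Section~\ref{last} has some closing remarks.

\section{Main Results}
\label{mainsec}

All paths are directed, a single vertex counts as a path of length zero, and $X$ is a finite non-empty set.

\noindent {\bf Phylogenetic networks.} A {\em (phylogenetic) network on $X$} is an acyclic directed graph without parallel arcs in which
\begin{enumerate}[(i)]
\item exactly one vertex, the {\em root}, has in-degree zero, and it has at least two children;
\item the vertices without children, the {\em leaves}, are the elements of $X$, and each has one parent; and
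\item every other vertex is a {\em tree vertex}, with one parent and at least two children, or a {\em reticulation}, with at least two parents and one child.
\end{enumerate}
We count the root as a tree vertex. If $|X|=1$, a lone leaf is also a network. A network is {\em semi-binary} if every tree vertex has two children, and {\em binary} if, in addition, every reticulation has two parents. It is {\em stack-free} if no arc joins two reticulations. Isomorphisms are required to fix $X$ pointwise.

\noindent {\bf Ancestral profiles.} Let $\cN$ be a network on $X$ with vertex set $V$. The {\em tuple} of $v\in V$ is the vector $\pi(v)\in {\mathbb Z}^X$ whose $x$-coordinate is the number of paths from $v$ to $x$. The {\em norm} of $v$ is the sum of these coordinates. Leaves have unit tuples, and the tuple of any other vertex is the sum of the tuples of its children. We take the {\em ancestral profile} of $\cN$ to be the multiset
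$$\Sigma_{\cN}=\{\pi(v): v\in V\}.$$
This is the profile of~\cite{erd19} read vertex by vertex, with the unit tuples of the leaves added. A network $\cN'$ on $X$ {\em realises} $\Sigma_{\cN}$ if $\Sigma_{\cN'}=\Sigma_{\cN}$.

\noindent {\bf Cores.} The {\em core} $\cC(\cN)$ is obtained from $\cN$ by contracting each reticulation into its child. Its vertices, the {\em core vertices}, are the tree vertices and leaves of $\cN$, and it may have parallel arcs. We write $d(u)$ for the in-degree of $u$ in the core. Passing to the core does not change tuples, and norms strictly decrease along its arcs. The core carries the same information as the `stack identification' of~\cite{bai21}. We say $\cN$ is {\em clone-free} if distinct core vertices have distinct tuples.

\noindent {\bf Orchard networks.} Let $a$ and $b$ be distinct leaves, with parents $p_a$ and $p_b$. If $p_a=p_b$, then $\{a,b\}$ is a {\em cherry}, and we may delete $b$. If $p_b$ is a reticulation and $(p_a,p_b)$ is an arc, then $\{a,b\}$ is a {\em reticulated cherry}, and we may delete this arc. In either case, we then suppress all vertices with one parent and one child, and delete the root if it has only one child. These operations are {\em cherry reductions}, and a network is {\em orchard} if some sequence of them reduces it to a single vertex.

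\noindent {\bf Leaf-forced networks.} Let $\cN$ be semi-binary. A {\em forcing sequence} for $\cN$ is a sequence $(p_1,u_1),\ldots,(p_m,u_m)$ of arcs of $\cC(\cN)$ such that $p_1,\ldots,p_m$ are distinct and, for all $i$,
\begin{enumerate}[(F1)]
\item $u_i\in X\cup\{p_1,\ldots,p_{i-1}\}$, and
\item every other arc of $\cC(\cN)$ into $u_i$ has its tail in $\{p_1,\ldots,p_{i-1}\}$.
\end{enumerate}
The sequence is {\em complete} if every tree vertex is one of $p_1,\ldots,p_m$. If $\cN$ has a complete forcing sequence, it is {\em leaf-forced}. Notice that no condition is placed on the second child of $p_i$. In a cherry reduction, by contrast, that child must already have become a leaf.

When describing a core, we write $p=u+w$ to mean that $p$ is a tree vertex with children $u$ and $w$. For example, take leaves $a$, $b$, $c$ and
$$v=b+c,\qquad p=a+v,\qquad q=p+b,\qquad \rho=q+c.$$
Inserting a reticulation above each of $b$ and $c$ gives a stack-free binary network. It has no cherry and no reticulated cherry, so it is not orchard. But $(p,a),(q,p),(\rho,q),(v,b)$ is a complete forcing sequence.

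\noindent {\bf Main results.} In running times, an arithmetic operation on integers of $O(|V|)$ bits is one step, and a hash-table operation takes expected constant time.

\begin{theorem}
\label{main}
Let $\cN$ be a binary leaf-forced network on $X$ with vertex set $V$.
\begin{enumerate}[{\rm (i)}]
\item A binary network on $X$ realises $\Sigma_{\cN}$ if and only if its core is isomorphic to $\cC(\cN)$. Up to isomorphism, the number of such networks is
$$\prod_{u:\, d(u)\ge 2}(2d(u)-3)!!.$$
In particular, $\cN$ is the unique binary network realising $\Sigma_{\cN}$ if and only if it is stack-free.
\item Amongst all networks realising $\Sigma_{\cN}$, whatever their degrees, those in {\rm (i)} are exactly the ones with the fewest arcs.
\item The core $\cC(\cN)$ can be reconstructed from $\Sigma_{\cN}$ in expected time $O(|X||V|+|V|\log|V|)$, and deterministically in time $O(|X|^2|V|\log|V|)$.
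\end{enumerate}
\end{theorem}

The next proposition shows that Theorem~\ref{main} contains the binary case of both results of~\cite{bai21}, and measures how much further it goes.

\begin{proposition}
\label{compare}
Every semi-binary orchard network is leaf-forced. Furthermore, consider the binary networks with $k$ reticulations on a fixed set of three leaves, up to isomorphism. At most $6^{k+2}$ of them are orchard. The leaf-forced ones have $k^{k+o(k)}$ distinct profiles, and all of them together have $k^{k+o(k)}$ distinct cores.
\end{proposition}

Say that a binary network $\cN$ is {\em determined up to stacks} if every binary network realising $\Sigma_{\cN}$ has core isomorphic to $\cC(\cN)$. To {\em attach a leaf} is to subdivide an arc and give the new vertex a new leaf as a child.

\begin{theorem}
\label{hard}
It is coNP-complete to decide whether a clone-free binary network $\cN$ is determined up to stacks. This remains so under either of the following restrictions:
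\begin{enumerate}[{\rm (i)}]
\item $\cN$ is stack-free, in which case the question is whether $\cN$ is the unique binary network realising $\Sigma_{\cN}$;
\item $\cN$ has three leaves and can be made leaf-forced by attaching one leaf.
\end{enumerate}
\end{theorem}

Our last theorem concerns networks that need not be binary. The {\em graded tuple} $\lambda(v)$ of a vertex $v$ has an entry $\lambda_{x,\ell}(v)$ for each $x\in X$ and $\ell\ge 0$, namely, the number of paths of length $\ell$ from $v$ to $x$. The {\em graded profile} is the multiset of all graded tuples.

\begin{theorem}
\label{degrees}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item There are two non-isomorphic semi-binary stack-free orchard networks with the same ancestral profile.
\item If $\cN$ is semi-binary and leaf-forced, then the multiset of pairs $(\mbox{in-degree of $v$},\, \pi(v))$, over all vertices $v$ of $\cN$, determines $\cC(\cN)$ amongst the cores of all semi-binary networks.
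\item An orchard network with arbitrary degrees is, up to isomorphism, the unique network with its graded profile, and it can be reconstructed from this profile in polynomial time.
\item For each $r\ge 0$, there are two non-isomorphic stack-free orchard networks and a bijection between their vertex sets that preserves in-degrees, out-degrees, and the moments $\sum_{\ell}\ell^{\,i}\lambda_{x,\ell}(v)$ for all $x\in X$ and $0\le i\le r$.
\end{enumerate}
\end{theorem}

Part (ii) extends \cite[Theorem~1]{rei24}, which treats stack-free orchard networks, and the case $r=0$ of (iv) is \cite[Theorem~2]{rei24}. The theorem of~\cite{car24} uses different data and is not implied by our results.

\section{Preliminary Lemmas}
\label{prelimsec}

Let $u$ be a core vertex other than the root, and let $R_u$ be the set of reticulations contracted into $u$. These reticulations all have tuple $\pi(u)$, and together with $u$ they form a tree directed towards $u$. Hence
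\begin{align}
\label{indeg}
d(u)=1+\sum_{v\in R_u}\big(\mbox{in-degree of $v$}-1\big).
\end{align}
In a binary network, therefore, $d(u)=1+|R_u|$. Also, if a binary network has $t$ tree vertices and $k$ reticulations, then counting arcs by tails and by heads gives $2t+k=(t-1)+|X|+2k$. Thus $t=|X|+k-1$ and $|V|=2t+1$.

\begin{lemma}
\label{transfer}
Let $\cN$ be a clone-free binary network, and let $\cN'$ realise $\Sigma_{\cN}$.
\begin{enumerate}[{\rm (i)}]
\item If $\cN'$ is binary, then it is clone-free. In both cores, the tuple of largest norm belongs to the root, and the in-degree of any other vertex is the multiplicity of its tuple in $\Sigma_{\cN}$.
\item $\cN'$ has at least as many arcs as $\cN$, with equality if and only if $\cN'$ is binary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ have $t$ tree vertices and $k$ reticulations, and define $t'$ and $k'$ likewise for $\cN'$. Then $t'+k'=t+k$. The profile has $t$ distinct non-unit tuples, and each is the tuple of a tree vertex of $\cN'$. So $t'\ge t$, and $\cN'$ is clone-free if $t'=t$. If $\cN'$ is binary, then $2t'+1=|V|=2t+1$, and (i) follows from (\ref{indeg}).

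In general, $\cN'$ has at least $2t'+k'\ge 2t+k$ arcs, with equality if and only if $\cN'$ is semi-binary and $t'=t$. This holds if $\cN'$ is binary. Conversely, if it holds, then $k'=k$, and the in-degrees of the reticulations of $\cN'$ sum to $(2t+k)-(t-1)-|X|=2k$. So $\cN'$ is binary.
\end{proof}

\begin{lemma}
\label{resolve}
Let $\cC$ be an acyclic directed graph without parallel arcs and with one vertex of in-degree zero. Suppose that the vertices in $X$ have out-degree zero and all others have out-degree two. Then $\cC$ is the core of a binary network. If the vertices of $\cC$ have distinct tuples, then, up to isomorphism, there are exactly $\prod_{u:\,d(u)\ge 2}(2d(u)-3)!!$ binary networks with core $\cC$.
\end{lemma}

\begin{proof}
The binary networks with core $\cC$ are obtained as follows. For each $u$ with $d(u)\ge 2$, choose a rooted binary tree whose leaves are the parents of $u$. Direct it towards its root, add an arc from this root to $u$, and use the result in place of the arcs into $u$. There are $(2d(u)-3)!!$ such trees~\cite{sem03}. An isomorphism between two of these networks preserves tuples. If the tuples in $\cC$ are distinct, it therefore fixes every core vertex, and so the same trees were chosen.
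\end{proof}

Let $\cN$ be a clone-free binary network, and identify its core vertices with their tuples. A {\em split} of a tree vertex $p$ is an unordered pair of core vertices, possibly equal, whose sum is $p$. A choice of one split for each tree vertex is {\em admissible} if each core vertex $u$ occurs exactly $d(u)$ times in the chosen splits.

\begin{corollary}
\label{splits}
The core of a binary network realising $\Sigma_{\cN}$ is given by an admissible choice of splits, and distinct choices give non-isomorphic cores. Conversely, an admissible choice in which no split has two equal members gives the core of a binary network realising $\Sigma_{\cN}$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{transfer}(i) and the fact that isomorphisms preserve tuples. For the converse, join each tree vertex to the members of its split. Norms decrease along arcs, so the graph is acyclic and, by induction on the norm, every vertex has the intended tuple. Now apply Lemma~\ref{resolve} and (\ref{indeg}).
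\end{proof}

\section{Forcing Sequences}
\label{forcesec}

As with cherry reductions \cite[Proposition~4.1]{erd19}, the arcs of a forcing sequence can be chosen greedily.

\begin{lemma}
\label{order}
In a leaf-forced network, every forcing sequence that is not complete can be extended.
\end{lemma}

\begin{proof}
Let $S$ be the set of tails in the given sequence. Take a complete sequence $(p_1,u_1),\ldots,(p_t,u_t)$, and let $i$ be least with $p_i\notin S$. Then $u_i\in X\cup S$, and every arc into $u_i$ other than $(p_i,u_i)$ has its tail in $S$. So $(p_i,u_i)$ can be appended.
\end{proof}

It follows that leaf-forced networks can be recognised in linear time, by keeping count of the arcs into each core vertex whose tails have not yet been used.

\begin{proof}[Proof of Proposition~\ref{compare}]
We show that a semi-binary orchard network $\cN$ is leaf-forced by induction on the number of tree vertices. If there are none, this is trivial. Otherwise, a cherry reduction on some $\{a,b\}$ gives an orchard network $\cN_1$. With the notation of Section~\ref{mainsec}, the children of $p_a$ in $\cC(\cN)$ are $a$ and $b$, and $d(a)=1$. We obtain $\cC(\cN_1)$ by deleting the two arcs out of $p_a$, deleting $a$, deleting $b$ if it is now isolated, and renaming $p_a$ as $a$. Take a complete forcing sequence for $\cN_1$, read $a$ as $p_a$ in it, and put $(p_a,a)$ in front. The result is a complete forcing sequence for $\cN$.

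Now let $X=\{a,b,c\}$, so that a binary network with $k$ reticulations has $k+2$ tree vertices. Each cherry reduction removes one tree vertex, and it can be undone given the ordered pair of leaves involved. Hence there are at most $6^{k+2}$ orchard networks.

Next, let $1\le m\le k$ and $L=k+2-m$. Choose $\varphi:\{1,\ldots,L\}\to\{0,\ldots,m\}$ with $\varphi(L)=m$. Set $s_0=a$, $q_0=c$, and
$$s_j=s_{j-1}+b\quad (1\le j\le m),\qquad q_i=q_{i-1}+s_{\varphi(i)}\quad (1\le i\le L).$$
By Lemma~\ref{resolve}, this is the core of a binary network, and that network has $k$ reticulations. The arcs $(q_1,q_0),\ldots,(q_L,q_{L-1})$ followed by $(s_1,s_0),\ldots,(s_m,s_{m-1})$ form a complete forcing sequence. Since $\pi(q_i)=(i,\varphi(1)+\cdots+\varphi(i),1)$, distinct maps $\varphi$ give distinct profiles. Taking $m=\lceil k/\log k\rceil$ yields $(m+1)^{k+1-m}=k^{k-o(k)}$ profiles.

For the upper bound, explore a core by depth-first search from its root. For each of its $2k+4$ arcs, record whether the head is a new tree vertex, a new leaf (and which), or a vertex already seen. The last case occurs $k$ times, and we then record which of the $k+5$ vertices it is. This record determines the core, and the core determines the profile. So there are at most $5^{2k+4}(k+5)^k=k^{k+o(k)}$ of each.
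\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proofsec}

For core vertices $w$ and $v$, let $P(w,v)$ be the number of paths from $w$ to $v$ in the core. The profile gives $P(w,v)$ when $v$ is a leaf. The first lemma shows that forcing carries this information up through the network.

\begin{lemma}
\label{functional}
Let $(p_1,u_1),\ldots,(p_i,u_i)$ be a forcing sequence for a semi-binary network. There is a linear map $g_i:{\mathbb Z}^X\to{\mathbb Z}$ such that $g_i(\pi(u_i))=1$ and
$$g_i(\pi(w))=P(w,p_i)$$
for every core vertex $w\notin\{u_1,\ldots,u_i\}$.
\end{lemma}

\begin{proof}
By (F2), every arc into $u_j$ has its tail in $\{p_1,\ldots,p_j\}$, so $u_1,\ldots,u_i$ are distinct. Suppose that $g_1,\ldots,g_{i-1}$ have been found. By (F1), either $u_i$ is a leaf, and we let $f$ be the $u_i$-coordinate, or $u_i=p_j$ with $j<i$, and we let $f=g_j$. In both cases, $f(\pi(w))=P(w,u_i)$ for all $w\notin\{u_1,\ldots,u_{i-1}\}$.

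Let $J$ list the indices $j<i$ for which $(p_j,u_i)$ is an arc, with multiplicity, and set $g_i=f-\sum_{j\in J}g_j$. For $w\notin\{u_1,\ldots,u_{i-1}\}$, we have
$$g_i(\pi(w))=P(w,u_i)-\sum_{j\in J}P(w,p_j).$$
If $w=u_i$, this is $1$, by acyclicity. Otherwise, by (F2), it counts the paths from $w$ to $u_i$ whose last arc is $(p_i,u_i)$, and so it equals $P(w,p_i)$.
\end{proof}

For orchard networks, the first half of the next corollary is \cite[Lemma~4.4]{bai21}.

\begin{corollary}
\label{clonefree}
A leaf-forced network is clone-free, and its core has no parallel arcs.
\end{corollary}

\begin{proof}
Take a complete forcing sequence. Leaves have distinct tuples of norm one, while tree vertices have norm at least two. Suppose that $\pi(p_i)=\pi(p_j)$ with $i<j$. By (F1), neither vertex is in $\{u_1,\ldots,u_i\}$. Thus
$$P(p_j,p_i)=g_i(\pi(p_j))=g_i(\pi(p_i))=1,$$
and so $p_j$ has larger norm than $p_i$, a contradiction. Lastly, by (F2), only one of the two arcs out of $p_i$ ends at $u_i$.
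\end{proof}

We can now read off the next vertex of a forcing sequence from the tuples.

\begin{lemma}
\label{rule}
Let $(p_1,u_1),\ldots,(p_i,u_i)$ be a forcing sequence for a semi-binary network. Call a core vertex $v\notin\{p_1,\ldots,p_{i-1}\}$ {\em eligible} if
$$\pi(v)=\pi(u_i)+\pi(w)$$
for some core vertex $w\notin\{u_1,\ldots,u_{i-1}\}$. Then $p_i$ is eligible, and every other eligible vertex has larger norm than $p_i$.
\end{lemma}

\begin{proof}
By (F2), no child of $p_i$ is in $\{u_1,\ldots,u_{i-1}\}$, so $p_i$ is eligible. Let $v$ be eligible, with $w$ as in the statement. Then $v$ is not a leaf and so, by (F1), $v\notin\{u_1,\ldots,u_i\}$. By Lemma~\ref{functional}, $g_i(\pi(w))\ge 0$ and
$$P(v,p_i)=g_i(\pi(v))=1+g_i(\pi(w))\ge 1.$$
Hence $v=p_i$ or $v$ is a proper ancestor of $p_i$.
\end{proof}

\begin{proposition}
\label{unique}
Let $\cN$ be leaf-forced, and let $\cN'$ be semi-binary and clone-free. Suppose that their cores have the same set of tuples, and that vertices with equal tuples have equal in-degrees in the two cores. Then $\cC(\cN')$ is isomorphic to $\cC(\cN)$.
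\end{proposition}

\begin{proof}
Using Corollary~\ref{clonefree}, identify the vertices of both cores with their tuples. Let $(p_1,u_1),\ldots,(p_t,u_t)$ be a complete forcing sequence for $\cN$. We show by induction on $i$ that its first $i$ arcs form a forcing sequence for $\cN'$, and that each of $p_1,\ldots,p_i$ has the same children in both cores.

Assume this for $i-1$. Then $u_i$ receives the same arcs from $\{p_1,\ldots,p_{i-1}\}$ in both cores, and it has the same in-degree in both. So in $\cC(\cN')$ it receives exactly one further arc, $(p',u_i)$ say, and this arc extends the forcing sequence for $\cN'$. Eligibility depends only on the tuples, the first $i-1$ arcs, and $u_i$. Applying Lemma~\ref{rule} to both networks therefore gives $p'=p_i$. In each core, the other child of $p_i$ is the vertex with tuple $\pi(p_i)-\pi(u_i)$. This completes the induction, and the case $i=t$ is the proposition.
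\end{proof}

\begin{proof}[Proof of parts {\rm (i)} and {\rm (ii)} of Theorem~\ref{main}]
By Corollary~\ref{clonefree}, $\cN$ is clone-free. So Lemma~\ref{transfer}(i) and Proposition~\ref{unique} show that every binary network realising $\Sigma_{\cN}$ has core isomorphic to $\cC(\cN)$. The converse follows from (\ref{indeg}), and the count follows from Lemma~\ref{resolve} and Corollary~\ref{clonefree}. The product equals one precisely when $|R_u|\le 1$ for all $u$, that is, when $\cN$ is stack-free. Part (ii) is Lemma~\ref{transfer}(ii).
\end{proof}

\subsection{The algorithm}

The following algorithm, {\sc Force Profile}, takes the profile of a binary leaf-forced network $\cN$ and returns $\cC(\cN)$.

\begin{enumerate}[1.]
\item Let $W$ be the list of distinct tuples, sorted by increasing norm. Set $r(u)=0$ for the last tuple in $W$, and let $r(u)$ be the multiplicity of $u$ in the profile for all others. Colour the unit tuples black and the rest white. Initially, no tuple is marked.

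\item While there is a black tuple $u$ with $r(u)=1$, do the following.
\begin{enumerate}[(a)]
\item Scan $W$ forwards from $u$ to the first white tuple $p$ such that $w=p-u$ is an unmarked member of $W$.
\item Add the arcs $(p,u)$ and $(p,w)$, and decrease $r(u)$ and $r(w)$ by one. Mark $u$ and colour $p$ black.
\end{enumerate}

\item Return the directed graph constructed on $W$.
\end{enumerate}

By Lemmas~\ref{transfer}(i) and~\ref{rule}, three properties hold after each iteration. The arcs $(p,u)$ found so far form a forcing sequence. The arcs added are the arcs of $\cC(\cN)$ with black tails. Each $r(u)$ is the number of arcs of $\cC(\cN)$ into $u$ with white tails. By Lemma~\ref{order}, the loop ends only when every tuple is black, so the output is correct.

For the running time, we keep the black tuples with $r(u)=1$ in a queue, so that the cost of Step~2 is that of the scans. The arcs $(p,u)$ have distinct tails and distinct heads, and every tree vertex is a tail. They therefore form at most $|X|$ vertex-disjoint paths, each ending at a leaf. The scans belonging to one path cover disjoint intervals of $W$. Hence at most $|X||V|$ candidates $p$ are tested in total. With binary search in a lexicographically sorted copy of $W$, each test takes time $O(|X|\log|V|)$. Step~1 takes time $O(|X||V|\log|V|)$ by sorting, and the deterministic bound follows.

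For the randomised bound, let $h(z)=\sum_{x\in X}\eta_xz_x$, where the $\eta_x$ are independent and uniform in $\{1,\ldots,|V|^3\}$. For each fixed $z\ne 0$, the probability that $h(z)=0$ is at most $|V|^{-3}$. Compute $h$ on all tuples and store them in a hash table with $h$ as key. Equal tuples can then be collected in expected time $O(|X||V|)$, and sorting by norm takes a further $O(|V|\log|V|)$.

To test a white tuple $p$, look up $h(p)-h(u)$, and compare tuples coordinate by coordinate only if an unmarked $w$ is returned. Exactly one comparison succeeds in each iteration. Each triple $(p,u,w)$ is met at most once, and the expected number of triples with $h(p)-h(u)=h(w)$ but $p-u\ne w$ is at most one. So Step~2 takes expected time $O(|X||V|)$. This proves part (iii) of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{hard}}
\label{hardsec}

The problem is in coNP. Indeed, by Corollary~\ref{splits}, a negative answer is certified by a binary network that realises $\Sigma_{\cN}$ with a different choice of splits. If $\cN$ is stack-free, then its core has no parallel arcs and has in-degrees at most two. By Lemma~\ref{resolve}, $\cN$ is then the only binary network with that core, and so the two questions in (i) agree.

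For hardness, call a set $F$ of arcs in a directed graph {\em balanced} if each vertex is the head of as many arcs of $F$ as it is the tail of.

\begin{lemma}
\label{balanced}
The following problem is NP-hard. We are given two loopless directed multigraphs $D_1$ and $D_2$, with disjoint vertex sets and with all in-degrees and out-degrees in $\{1,2\}$, whose arcs are indexed by the same set $E$. Is some non-empty subset of $E$ balanced in both?
\end{lemma}

\begin{proof}
Given a non-empty collection of three-element sets of variables, it is NP-complete to decide whether some $0/1$ assignment gives exactly one variable in each set the value $1$ \cite[Problem LO4]{gar79}. Introduce one new variable $\tau$. For each set $\{x,y,z\}$, introduce a new variable $\sigma$ and the equations $\sigma=x+y$ and $\tau=\sigma+z$. In a $0/1$ solution with $\tau=0$, all variables are zero. So the instance is satisfiable if and only if the equations have a non-zero $0/1$ solution.

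Write every equation twice. For each written equation $\alpha=\beta+\gamma$, give $D_2$ two new vertices, with an arc labelled $\alpha$ in one direction and arcs labelled $\beta$ and $\gamma$ in the other. Let $E$ be the set of all these arcs. Form $D_1$ by arranging the arcs with each label into a separate directed cycle. A subset of $E$ is balanced in $D_1$ if and only if it consists of all arcs whose label is $1$ under some $0/1$ assignment. Such a subset is balanced in $D_2$ if and only if the assignment satisfies the equations.
\end{proof}

Fix an instance of this problem. Create two {\em tokens} $v^0$ and $v^1$ for each vertex $v$ of $D_1$ or $D_2$. For each $e\in E$, create four tokens $e^{00}$, $e^{10}$, $e^{11}$, $e^{01}$, called {\em corners}. If $e$ runs from $v_1$ to $w_1$ in $D_1$ and from $v_2$ to $w_2$ in $D_2$, we associate with it four {\em switches}, each replacing an {\em old pair} of tokens by a {\em new pair}:
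\begin{align*}
\{e^{00},v_1^1\}&\to\{e^{10},v_1^0\}, & \{e^{10},v_2^1\}&\to\{e^{11},v_2^0\},\\
\{e^{11},w_1^0\}&\to\{e^{01},w_1^1\}, & \{e^{01},w_2^0\}&\to\{e^{00},w_2^1\}.
\end{align*}
Every token lies in one or two old pairs. A set of switches is {\em neutral} if each token occurs equally often in its old pairs and in its new pairs. The condition at the corners says that the set contains all or none of the four switches of each $e$. The condition at the other tokens then says that the chosen arcs are balanced in $D_1$ and $D_2$. Hence it is NP-hard to decide whether there is a non-empty neutral set.

For each part of Theorem~\ref{hard}, we construct in polynomial time the core of a clone-free binary network whose admissible choices of splits correspond one-to-one to the neutral sets. No split used will have two equal members. By Corollary~\ref{splits}, the network is then determined up to stacks if and only if the empty set is the only neutral set.

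\begin{proof}[Proof of part {\rm (i)}]
For each $r\in\{1,2\}$, list $V(D_r)\cup E$ as $i_1,\ldots,i_m$. Take leaves $a_r^0$ and $a_r^1$, and leaves $y_{r,j}$ and $z_{r,j}$ for $1\le j\le m$. For $\varepsilon\in\{0,1\}$, set
$$s^\varepsilon_{r,0}=a_r^\varepsilon,\qquad s^\varepsilon_{r,j}=s^\varepsilon_{r,j-1}+y_{r,j},\qquad [i_j]^\varepsilon_r=s^\varepsilon_{r,j}+z_{r,j}.$$
For $v\in V(D_r)$, identify the token $v^\varepsilon$ with the vertex $[v]_r^\varepsilon$. For $e\in E$, set $e^{\varepsilon\delta}=[e]_1^\varepsilon+[e]_2^\delta$. For each switch, add a {\em switch vertex} whose children are its old pair, and call these vertices $f_1,\ldots,f_n$. Finally, take a new leaf $q_0=c$ and set $q_j=q_{j-1}+f_j$ for $1\le j\le n$. The root is $q_n$, and all other in-degrees are one or two. So this is the core of a stack-free binary network.

The difference between the tuples of $[i]^1_r$ and $[i]^0_r$ does not depend on $i$. Therefore the new pair of a switch is also a split of its switch vertex.

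Let the {\em grade} of a vertex be the sum of its four coordinates $a_r^\varepsilon$. The leaves $y_{r,j}$ and $z_{r,j}$ have grade zero, and the vertices $s^\varepsilon_{r,j}$ and $[i]_r^\varepsilon$ have grade one. Corners have grade two and switch vertices have grade three. The vertex $q_j$ has grade $3j$, and only the $q_j$ have non-zero $c$-coordinate. The vertices of grade one clearly have distinct tuples, and corners and switch vertices are distinguished by their $z$- and $a$-coordinates. So the network is clone-free.

Now consider an admissible choice of splits.
\begin{enumerate}[(a)]
\item A tree vertex of grade one splits into a vertex of grade one and a leaf of grade zero. The only leaf that can be subtracted from $s^\varepsilon_{r,j}$ to leave a tuple of the network is $y_{r,j}$, and for $[i_j]_r^\varepsilon$ it is $z_{r,j}$. So these vertices keep their children. This uses up all arcs into the vertices $y_{r,j}$, $z_{r,j}$, and $s^\varepsilon_{r,j}$.
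\item A corner must now split into two vertices of the form $[i]_r^\varepsilon$. Its $z$- and $a$-coordinates identify them as its original children. This uses up all arcs into the vertices $[e]_r^\varepsilon$ with $e\in E$.
\item A switch vertex must now split into a corner of some $e$ and a token $v^\varepsilon$. Its $z$-coordinates identify $e$ and $v$, and the value of $\varepsilon$ then determines the corner. So the split is its old pair or its new pair.
\item One member of a split of $q_j$ is some $q_i$ with $i<j$. The other has $c$-coordinate zero, and hence grade at most three. So $i=j-1$, and $q_j$ keeps its children.
\end{enumerate}
Thus the only freedom is in the set of switch vertices that use their new pair. The resulting choice is admissible exactly when this set is neutral.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
Number the elements of $V(D_1)\cup V(D_2)\cup E$ consecutively by positive integers $\nu(\cdot)$. Give the corner $e^{\varepsilon\delta}$ the value $4\nu(e)+\varepsilon+2\delta$, and for $v\in V(D_r)$ give $v^\varepsilon$ the value $4\nu(v)+r\varepsilon$. Distinct tokens have distinct values. In terms of values, every switch has the form
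$$\{\alpha,\beta\}\to\{\alpha+\Delta,\beta-\Delta\},\qquad \Delta\in\{1,2\},\quad \alpha+\Delta\ne\beta.$$
Let $M$ be the largest value.

We define {\em levels} $L_1,\ldots,L_H$, each a set of two non-negative integers, starting with $L_1=\{0,1\}$. Each level is obtained from the previous one by adding an {\em increment} in $\{0,\ldots,M\}$ to each element. For each switch in turn, we take two steps from the current level $\{y,y'\}$, where $y<y'$.
\begin{enumerate}[(a)]
\item {\em Adjusting step.} If $y'-y\le\Delta$, keep $y$ and raise $y'$ to $y+\Delta$. Otherwise, keep $y'$ and raise $y$ to $y'-\Delta$. The new level is $\{\hat y,\hat y+\Delta\}$, where $\hat y<y'$.
\item {\em Switching step.} Add $\beta$ to $\hat y$ and $\alpha$ to $\hat y+\Delta$. The two results differ by $|\alpha+\Delta-\beta|$, which lies between $1$ and $M$.
\end{enumerate}

The core has leaves $a$, $b$, $c$. Set $s_0=a$ and $s_j=s_{j-1}+b$ for $1\le j\le M$. Set $q_{1,0}=c+s_0$ and $q_{1,1}=c+s_1$. Whenever $y\in L_{h-1}$ receives the increment $j$, set $q_{h,y+j}=q_{h-1,y}+s_j$. The children of the root are the two vertices of level $H$. As $M$ is an increment, $s_M$ has a parent, and Lemma~\ref{resolve} gives a binary network $\cN$ with this core. It is clone-free, since $\pi(s_j)=(1,j,0)$, $\pi(q_{h,y})=(h,y,1)$, and the root has $c$-coordinate two.

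Consider an admissible choice of splits. The root and $s_1,\ldots,s_M$ each have only one split, and these use up all arcs into $b$. So $q_{h,y}$ splits into some $s_j$ and a vertex of level $h-1$, or into $s_y$ and $c$ if $h=1$. Each $q_{h,y}$ has in-degree one. Hence consecutive levels are matched either as in $\cN$ or in the opposite way. At an adjusting step, the opposite way is impossible, as it needs the negative increment $\hat y-y'$. At a switching step, it uses $s_{\alpha+\Delta}$ and $s_{\beta-\Delta}$ in place of $s_\alpha$ and $s_\beta$. So, again, the admissible choices correspond to the neutral sets.

Finally, attach a leaf $x$ to the arc of $\cN$ from $q_{1,0}$ to the parent of $c$, and let $o$ be the new tree vertex. Begin a forcing sequence with $(o,x)$, $(q_{1,0},o)$, $(q_{1,1},c)$. Continue up through the levels to the root, forcing each vertex from a child in the level below. End with $(s_1,s_0),\ldots,(s_M,s_{M-1})$. This sequence is complete.
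\end{proof}

\section{Proof of Theorem~\ref{degrees}}
\label{degreesec}

In the two constructions below, a network is obtained from its core by inserting a single reticulation above each vertex of in-degree at least two. It is therefore stack-free.

\begin{proof}[Proof of part {\rm (i)}]
Take leaves $a$, $b$, $c$, $x$, and set
\begin{gather*}
u=a+b,\quad v=b+c,\quad z_1=x+a,\quad z_2=z_1+c,\quad z_3=z_2+w,\\
z_4=z_3+u,\quad z_5=z_4+v,\quad z_6=z_5+u,\quad z_7=z_6+v,
\end{gather*}
where $w=u+c$ in $\cN$ and $w=a+v$ in $\cN'$. The two cores have the same tuples. In each, the vertices of in-degree at least two are $a$, $b$, $c$, $u$, and $v$. So $\Sigma_{\cN}=\Sigma_{\cN'}$. Cherry reductions remove the tree vertices of $\cN$ in the order $z_1,z_2,u,v,w,z_3,\ldots,z_7$. The same order with $u$ and $v$ interchanged works for $\cN'$, so both networks are orchard. However, the parent of $a$ has in-degree two in $\cN$ and three in $\cN'$.
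\end{proof}

Each of these two networks is its own stack identification. They therefore show that the second main theorem of~\cite{bai21} needs the networks to be binary.

\begin{proof}[Proof of part {\rm (ii)}]
Let $\cN'$ be semi-binary with the same multiset of pairs as $\cN$. The core vertices of a network are its vertices of in-degree at most one. So the two cores have the same multiset of tuples and, by Corollary~\ref{clonefree}, both networks are clone-free. The reticulations in $R_u$ are then exactly those with tuple $\pi(u)$, and (\ref{indeg}) shows that the in-degrees in the cores agree. Now apply Proposition~\ref{unique}.
\end{proof}

Call a real weighting of the non-leaf vertices of a network {\em null} if, for every vertex, the weights of its parents sum to zero.

\begin{lemma}
\label{null}
Every null weighting of an orchard network is identically zero.
\end{lemma}

\begin{proof}
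We use induction on the length of a sequence of cherry reductions ending in a single vertex. The case of length zero is trivial. Suppose that the first reduction is on $\{a,b\}$ and gives $\cN_1$. The conditions at $a$ and $b$ show that $p_a$ and $p_b$ have weight zero.

We claim that the weighting restricts to a null weighting of $\cN_1$. Each vertex of $\cN_1$ other than $a$ and $b$ has the same parents as before, except that $p_b$ may have lost the parent $p_a$, which has weight zero. If $p_a$ was suppressed, then the new parent of $a$ has weight zero, by the condition at $p_a$. If $p_b\ne p_a$ was suppressed, then the new parent of $b$ has weight zero, by the condition at $p_b$. This proves the claim, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)}]
Let $\cN$ be an orchard network with vertex set $V$. Let $A$ be the linear map on ${\mathbb R}^V$ that sends each vertex to the sum of its children. Then $\lambda_{x,\ell}(v)$ is the coefficient of $x$ in $A^\ell v$.

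We first show that the graded tuples are linearly independent. Suppose that $\sum_v z_v\lambda(v)=0$ for some non-zero $z\in{\mathbb R}^V$. As $\cN$ is acyclic, there is a largest $\ell$ such that $z'=A^\ell z$ is non-zero. The coefficient of a leaf $x$ in $z'$ is $\sum_v z_v\lambda_{x,\ell}(v)=0$, and $Az'=0$. So $z'$ is a non-zero null weighting, contradicting Lemma~\ref{null}.

In any network, the set $K$ of children of a vertex $v$ satisfies
$$\sum_{w\in K}\lambda_{x,\ell}(w)=\lambda_{x,\ell+1}(v)\qquad\mbox{for all $x\in X$ and $\ell\ge 0$}.$$
By linear independence, at most one set of graded tuples of $\cN$ satisfies these equations for a given $\lambda(v)$. The leaf $x$ is the only vertex with $\lambda_{x,0}\neq 0$. Hence, for any network with the same graded profile as $\cN$, matching vertices with equal graded tuples is an isomorphism. Only lengths $\ell<|V|$ occur, so each set $K$ can be found in polynomial time by Gaussian elimination.
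\end{proof}

\begin{proof}[Proof of part {\rm (iv)}]
Let $M=2^{r+2}$. By Prouhet's theorem (see~\cite{wri59}), $\{1,\ldots,M\}$ has a partition into sets $A$ and $B$ such that $\sum_{j\in A}j^i=\sum_{j\in B}j^i$ for $0\le i\le r+1$. Take leaves $a$, $b$, $x$, $y$, and set $s_0=a$ and $s_j=s_{j-1}+b$ for $1\le j\le M$. In the core of $\cN$, let $p$ have children $x$ and $s_j$ for $j\in A$. Let $q$ have children $y$ and $s_j$ for $j\in B$, and let the root have children $p$, $q$, and $s_M$. Define $\cN'$ by interchanging $A$ and $B$.

Both networks are orchard. To see this, for $j=1,\ldots,M$ in turn, remove $s_j$ by a reduction on $\{a,b\}$. Then delete the arc from $p$ or $q$ to the parent of $a$, by a reduction on $\{x,a\}$ or $\{y,a\}$. At the end, only the root and the leaves $a$, $x$, $y$ remain, and cherries finish the reduction. The networks are not isomorphic, because the parent of $x$ is a parent of the reticulation above the parent of $a$ in exactly one of them.

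Vertices with the same name have the same degrees in $\cN$ and $\cN'$, as $|A|=|B|$. They also have the same graded tuples, except for the paths from $p$ and $q$ to $a$ and $b$. The arc from $p$ or $q$ to the reticulation above $s_j$ starts one path to $a$, of length $2j+1$, and $j$ paths to $b$, of lengths $4,6,\ldots,2j+2$. For $i\le r$, the sum of the $i$-th powers of either list of lengths is a polynomial in $j$ of degree at most $r+1$. Its sums over $A$ and over $B$ are therefore equal.
\end{proof}

\section{Conclusion}
\label{last}

Theorem~\ref{main} shows that reconstruction from ancestral profiles does not depend on the presence of cherries. It is enough that the numbers of paths to the leaves can be propagated upwards one vertex at a time. One consequence is that the distance $|\Sigma_{\cN_1}\triangle\Sigma_{\cN_2}|$ of~\cite{car08, car09} is a metric on stack-free binary leaf-forced networks, and on the cores of all binary leaf-forced networks.

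Being leaf-forced is sufficient for reconstruction, but it is not necessary. For example, consider the core with $u=a+b$, $v=b+c$, $w=c+a$, $p=u+v$, and root $p+w$. No forcing sequence can begin, yet each tree vertex has only one split. By Theorem~\ref{hard}, unless ${\rm P}={\rm NP}$, every sufficient condition that can be tested in polynomial time misses some examples.

Two questions remain. Is every clone-free binary reticulation-visible network determined by its ancestral profile? And can the sort in {\sc Force Profile} be avoided, so that the expected running time is $O(|X||V|)$ even when $\log|V|$ is much larger than $|X|$?

\end{document}
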